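\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algorithm}{Algorithm 1}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathbf I}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title{A Short Proof of the Coloring Dichotomy\\ for One-Sided Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

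\begin{abstract}
We give a short proof of the main theorem of Buhai, Hua, Steurer, and
V\'ari-Kakas on coloring one-sided expanders. For each $k\times k$ matrix of
transition probabilities between color classes, their theorem determines the
fraction of vertices that can be colored in polynomial time, assuming the Unique
Games Conjecture for the hardness part.

The algorithmic part follows from one inequality. Suppose a regular graph has
second eigenvalue at most $\lambda$ and a $k$-coloring that is proper outside a
$\delta$ fraction of the vertices. Then its normalized adjacency matrix has norm
at most $4\sqrt{k(\lambda+\delta)}$ on the functions with mean zero on every
color class. This inequality replaces both the threshold-rank theorem and the
variance bound of the original proof, and it improves the error term from
$O(\sqrt\delta+\lambda+\delta/\lambda)$ to $O(\lambda+\delta)$. For the hardness
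part, we blow up one graph of constant size, so no expander construction is
needed.
\end{abstract}

\section{Introduction}

Graph $3$-coloring is NP-hard \cite{Kar72}, but it becomes tractable on many
graphs with a well-behaved spectrum. Alon and Kahale \cite{AK97} used the bottom
eigenvectors to recover a coloring planted in a random graph. David and Feige
\cite{DF16} replaced the random graph by an arbitrary two-sided expander, and
Kumar, Louis, and Tulsiani \cite{KLT17} treated pseudorandom colorings of graphs
with few very negative eigenvalues.

\paragraph{One-sided expansion.}
Bafna, Hsieh, and Kothari \cite{BHK25} dropped all assumptions on the negative
eigenvalues. They found linear-sized independent sets in almost $3$-colorable
graphs with small second eigenvalue, and showed that for four colors this task is
hard under the Unique Games Conjecture (UGC) \cite{Kho02}. Buhai, Hua, Steurer,
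and V\'ari-Kakas \cite{BHSV25} then classified the problem for every number of
colors. The purpose of this paper is to prove their classification more simply.

\subsection*{Results}

All graphs in our theorems are simple and regular. Formal definitions are in
Section~\ref{sec:def}.

\paragraph{The meta-theorem.}
Let $M$ be a reversible, row stochastic $k\times k$ matrix with zero diagonal,
second largest eigenvalue at most $0$, and stationary distribution $\pi$. A graph
is $(M,\delta)$-colorable if it has a $k$-coloring that is proper outside a
$\delta$ fraction of the vertices and whose transition probabilities between
colors are within $\delta$ of $M$. Divide $[k]$ into \emph{groups}
$S_1,\dots,S_r$, where two colors share a group when their rows of $M$ are equal.
Put
\begin{equation}\label{eq:alpha}
  p_i=\max\Bigl(0,\;2\max_{a\in S_i}\pi_a-\sum_{a\in S_i}\pi_a\Bigr),
  \qquad \alpha=1-\sum_{i=1}^r p_i\,.
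\end{equation}

\begin{theorem}[Meta-theorem of \cite{BHSV25}, see Theorems~\ref{thm:alg}
and~\ref{thm:hard} for full version]\label{thm:main}
Consider $(M,\delta)$-colorable graphs with second eigenvalue at most $\lambda$.
\begin{enumerate}
\item A polynomial-time algorithm finds $r$ independent sets that cover all but
  an $\alpha+O_M(\lambda+\delta)$ fraction of the vertices.
\item Under the UGC, for all $\lambda,\delta,\gamma>0$, it is NP-hard to find $k$
  independent sets that cover all but an $\alpha-\gamma$ fraction of the
  vertices.
\end{enumerate}
\end{theorem}

These are Theorems 7.1 and 8.2 of \cite{BHSV25}, where the error term is
$O_M(\sqrt\delta+\lambda+\delta/\lambda)$. Since $\alpha=0$ exactly when the rows
of $M$ are distinct, Theorem~\ref{thm:main} contains their dichotomy: almost all
vertices can be colored efficiently if $M$ has no repeated rows, and doing so is
hard otherwise. The only outside result we use, apart from textbook facts, is the
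theorem of Bansal and Khot (Fact~\ref{fact:BK}), from which the original hardness
proof also starts.

\paragraph{Spectra of almost colorable expanders.}
The new ingredient is an operator-norm bound.

\begin{theorem}[Almost rank $k$, see Theorem~\ref{thm:key} for full version]
\label{thm:keyintro}
Suppose a graph has second eigenvalue at most $\lambda$ and a $k$-coloring that is
proper outside a $\delta$ fraction of the vertices. Then its normalized adjacency
matrix has norm at most $4\sqrt{k(\lambda+\delta)}$ on the functions with mean
zero on every color class.
\end{theorem}

\paragraph{Three colors.}
The same algorithm gives the results of \cite{BHSV25} on finding $3$-colorings.
If every color class has relative size at most $\frac12-\gamma$, it colors all but
an $O((\lambda+\delta)/\gamma^4)$ fraction of the vertices
(Theorem~\ref{thm:three}). The original bound is
$O((\lambda+\delta/\lambda)/\gamma^8)$. With no assumption on the sizes, we obtain
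either an almost complete coloring or an independent set with almost half of the
vertices (Corollary~\ref{cor:three}). We do not revisit the other results of
\cite{BHSV25}, which concern bounded threshold rank and random planting.

\paragraph{Related work.}
We know of no proof of Theorem~\ref{thm:main} other than the original one. Hsieh
\cite{Hsi25} gave a short sum-of-squares proof of a different result: about half
of the vertices of a $3$-colorable graph of low threshold rank can be colored
efficiently. Inequalities related to the threshold-rank theorem of \cite{BHSV25}
appear in \cite{AHRS25,DHLZ26}. Our proof needs none of them.

\section{Techniques}

The original analysis of the algorithm has three parts. A tensoring argument,
combined with a lemma of \cite{BRS11}, bounds the number of significant negative
eigenvalues. A variance bound shows that vertices of the same color have similar
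degrees into each color class. Finally, three lemmas approximate the eigenvectors
of a model graph, show that their coordinates are separated, and cluster them.

\paragraph{One inequality for rank and variance.}
Let $A$ be the normalized adjacency matrix and $\mathbf J$ the projection onto the
constants. One-sided expansion says that $L=\lambda\Id+\mathbf J-A$ is positive
semidefinite. If $f$ has mean zero and is supported on an independent set, then
$\iprod{f,Lf}=\lambda\norm f^2$. A vector on which a positive semidefinite form is
small is almost in its kernel, so $Lf$ is small, and hence so is $Af$. Adding over
the color classes gives Theorem~\ref{thm:keyintro}.

The inequality shows that at most $k$ eigenvalues are far from $0$. Its transpose
shows that $Af$ is almost constant on each color class, for every $f$. These two
statements take the place of the first two parts above.

The computation is in the spirit of Hoffman's bound \cite{Hof70}, and the
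conclusion resembles the spectral picture of \cite{AK97,DF16} for two-sided
expanders. Its closest predecessor is the variance bound
\cite[Lemma 6.1]{BHSV25}, which evaluates the same quadratic form at one test
function and controls $Af$ when $f$ is the indicator of a color class.

\paragraph{Scores instead of eigenvectors.}
Like \cite{BHSV25}, we use subspace enumeration \cite{Kol11,ABS15} and finish with
the classical matching algorithm for vertex cover. We do not search for
eigenvectors of the model, however. The rule that assigns a vertex to the nearest
row of $M$ compares $r$ scores, each of the form $Af$, and we guess these scores
directly. No separation lemma is needed, and repeated rows need no special
treatment.

\paragraph{Hardness.}
The plan of the reduction is that of \cite{BHK25,BHSV25}: hide a hard instance in
two color classes with equal rows. Where \cite{BHSV25} join the classes by
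biregular Ramanujan graphs, we blow up one fixed graph. We then make the result
regular in a single step, by a cyclic assignment in the style of Erd\H os and
Kelly \cite{EK63}.

\section{Definitions and notation}\label{sec:def}

Let $G$ be a $d$-regular graph on a set $V$ of $n$ vertices, with $d\ge1$, and let
$A=\Adj(G)/d$. We call $G$ a \emph{$\lambda$-one-sided expander} if the second
largest eigenvalue of $A$ is at most $\lambda$. We always take $0<\lambda\le1$ and
$k\ge2$. The \emph{measure} of $S\subseteq V$ is $\mu(S)=|S|/n$. For functions on
$V$, we write $\E f$ for the average, $\iprod{f,g}=\E fg$, and
$\norm f^2=\E f^2$. For matrices $\norm\cdot$ is the spectral norm, and on $\R^k$
the Euclidean norm is $|\cdot|$.

\begin{definition}[Almost proper colorings]
A partition $\chi\colon V\to[k]$, with classes $V_a=\chi^{-1}(a)$, is
\emph{$\delta$-proper} if some set $T$ with $\mu(T)\le\delta$ meets every
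monochromatic edge. A \emph{$(k,\delta)$-coloring} consists of $k$ disjoint
independent sets whose union has measure at least $1-\delta$.
\end{definition}

\begin{definition}[Model]
The \emph{model} of a partition $\chi$ with nonempty classes is the matrix
$M^\chi_{ab}=\iprod{\Ind_{V_a},A\Ind_{V_b}}/\mu(V_a)$. The graph $G$ is
\emph{$(M,\delta)$-colorable} if some $\delta$-proper $\chi$ satisfies
$|M^\chi_{ab}-M_{ab}|\le\delta$ for all $a,b$.
\end{definition}

\begin{definition}[Admissible matrix]
A row stochastic $k\times k$ matrix $M$ is \emph{admissible} if it has zero
diagonal, satisfies $\pi_aM_{ab}=\pi_bM_{ba}$ for a positive probability vector
$\pi$, and has second largest eigenvalue at most $0$. Its groups $S_1,\dots,S_r$
and the numbers $p_i,\alpha$ are as in \eqref{eq:alpha}.
\end{definition}

Given $\chi$, let $\Pi$ be the orthogonal projection that replaces a function by
its average on each class. By the definition of the model,
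\begin{equation}\label{eq:model}
  \Pi A(w\circ\chi)=(M^\chi w)\circ\chi\qquad\text{for all }w\in\R^k.
\end{equation}
Let $U$ be the span of $k$ orthonormal eigenvectors of $A$ whose eigenvalues are
largest in absolute value (all of them if $n<k$). Let $P$ be the orthogonal
projection onto $U$.

\section{Almost colorable expanders have almost rank \texorpdfstring{$k$}{k}}

In this section we prove the inequality on which the algorithm rests.

\begin{theorem}[Norm bound]\label{thm:key}
Let $G$ be a regular $\lambda$-one-sided expander with a $\delta$-proper partition
$\chi\colon V\to[k]$. Let $\eta\ge\lambda+\delta$ and $\e=4\sqrt{k\eta}$. Then
$\norm{A(\Id-\Pi)}\le\e$.
\end{theorem}

\begin{proof}
Let $\mathbf Jg=\E g$ and $L=\lambda\Id+\mathbf J-A$. The eigenvalue of $L$ on the
constants is $\lambda$, and its other eigenvalues lie in $[0,1+\lambda]$. Hence
$0\preceq L\preceq2\Id$, and
\[
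  Q(g):=\iprod{g,Lg}=\lambda\norm g^2+(\E g)^2-\iprod{g,Ag}
\]
is the square of a seminorm. Fix $f$ with $\Pi f=0$. Let $T$ be a set of measure
at most $\delta$ that meets every monochromatic edge, and split
$f=f_0+f_1+\dots+f_k$, where $f_0=f\Ind_T$ and $f_a=f\Ind_{V_a\setminus T}$.

For $a\ge1$, the set $V_a\setminus T$ is independent, so $\iprod{f_a,Af_a}=0$.
Also $\E f_a=-\E f\Ind_{V_a\cap T}$, so
$(\E f_a)^2\le\delta\norm{f\Ind_{V_a}}^2$ by Cauchy--Schwarz. Thus
\[
  Q(f_a)\le\eta\norm{f\Ind_{V_a}}^2.
\]
For $f_0$, we use that $A$ has nonnegative entries and that $Q(|f_0|)\ge0$:
\[
  -\iprod{f_0,Af_0}\le\iprod{|f_0|,A|f_0|}
  \le\lambda\norm{f_0}^2+(\E|f_0|)^2.
\]
Since $(\E f_0)^2\le(\E|f_0|)^2\le\delta\norm{f_0}^2$, this gives
$Q(f_0)\le2\eta\norm f^2$. By the triangle inequality and Cauchy--Schwarz,
\[
  \sqrt{Q(f)}\le\sqrt\eta\Bigl(\sqrt2\norm f+\sum_{a=1}^k\norm{f\Ind_{V_a}}\Bigr)
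  \le(\sqrt2+\sqrt k)\sqrt\eta\,\norm f.
\]
Finally, $Af=\lambda f-Lf$ because $\E f=0$, and $\norm{Lf}^2\le2Q(f)$ because
$L^2\preceq2L$. As $\lambda\le\sqrt\eta$ and $k\ge2$, we get
$\norm{Af}\le(3+\sqrt{2k})\sqrt\eta\,\norm f\le\e\norm f$.
\end{proof}

\begin{corollary}[Variance and rank]\label{cor:key}
In the same setting, $\norm{(\Id-\Pi)A}\le\e$ and $\norm{(\Id-P)A}\le\e$.
\end{corollary}

\begin{proof}
The first bound is the transpose of Theorem~\ref{thm:key}. If the second failed,
then $k+1$ eigenvalues would exceed $\e$ in absolute value. Since $\Pi$ has rank
at most $k$, the span of their eigenvectors would contain some $f\ne0$ with
$\Pi f=0$. Then $\norm{Af}>\e\norm f$, contradicting Theorem~\ref{thm:key}.
\end{proof}

\section{Recovering partitions}

We now state the algorithm and show that it finds the group of almost every
vertex. It does not need to know $M$.

\begin{algorithm}
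The input is a graph $G$, integers $r\le k$, and a number $\eta\in(0,1]$.
\begin{enumerate}
\item Compute $U$ and a $\sqrt\eta$-net $\cN$ of its unit ball.
\item For each $(g_1,\dots,g_r)\in\cN^r$, form the partition
  $\hat\chi(x)=\arg\max_i g_i(x)$, breaking ties arbitrarily.
\item In each such partition, delete the endpoints of a maximal matching of
  monochromatic edges. This leaves $r$ independent sets. Return the collection
  that covers the most vertices.
\end{enumerate}
\end{algorithm}

For $\cN$ we take a grid of spacing $\sqrt{\eta/k}$ in an orthonormal basis of
$U$. The running time is then $n^{O(1)}(k/\eta)^{O(k^2)}$. Approximate
eigenvectors suffice, because we only use that $\norm{(\Id-P)A}=O(\sqrt{k\eta})$.

\begin{theorem}[Recovering the groups]\label{thm:recover}
Let $G,\chi,\eta$ be as in Theorem~\ref{thm:key}, with $\eta\le1$. Let $M$ be row
stochastic with $|M_{ab}-M^\chi_{ab}|\le\delta$ for all $a,b$. Suppose that its
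distinct rows $u_1,\dots,u_r$ have pairwise distances at least $\rho$. Write
$\bar\chi(x)=j$ if row $\chi(x)$ of $M$ is $u_j$. Then some partition $\hat\chi$
in Step~2 agrees with $\bar\chi$ outside a set of measure $O(k^3\eta/\rho^4)$.
\end{theorem}

\begin{proof}
Define $w_i\in[-1,1]^k$ by $w_i(b)=u_i(b)-\frac12|u_i|^2$, and let
$h_i=(Mw_i)\circ\chi$. If $\bar\chi(x)=j$, then, as the entries of $u_j$ sum to
$1$,
\[
  h_i(x)=u_j\cdot u_i-\tfrac12|u_i|^2=\tfrac12|u_j|^2-\tfrac12|u_j-u_i|^2.
\]
So $h_j(x)$ exceeds every other $h_i(x)$ by at least $\rho^2/2$.

Let $f_i=w_i\circ\chi$. Since $\norm{PAf_i}\le\norm{f_i}\le1$, some $g_i\in\cN$ is
within $\sqrt\eta$ of $PAf_i$. By \eqref{eq:model} and Corollary~\ref{cor:key},
\begin{align*}
  \norm{h_i-g_i}
  &\le\norm{h_i-\Pi Af_i}+\norm{\Pi Af_i-Af_i}+\norm{Af_i-PAf_i}
     +\norm{PAf_i-g_i}\\
  &\le k\delta+\e+\e+\sqrt\eta=O(k\sqrt\eta).
\end{align*}
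For this tuple, $\hat\chi(x)\ne\bar\chi(x)$ forces $|h_i(x)-g_i(x)|\ge\rho^2/4$
for some $i$. By Markov's inequality, such $x$ have measure at most
$16\rho^{-4}\sum_i\norm{h_i-g_i}^2=O(k^3\eta/\rho^4)$.
\end{proof}

\section{Finding colorings and independent sets}

\subsection{Colorable models}

The following is the first part of Theorem~\ref{thm:main}.

\begin{theorem}[Algorithm for $k$ colors]\label{thm:alg}
Let $M$ be admissible with $r$ groups, and let $\eta=\lambda+\delta\le1$. On every
regular $(M,\delta)$-colorable $\lambda$-one-sided expander, Algorithm~1 returns an
$(r,\alpha+O_M(\eta))$-coloring in time $n^{O(1)}(k/\eta)^{O(k^2)}$.
\end{theorem}

To analyze Step~3, we use the standard bound for maximal matchings.

\begin{lemma}[Rounding]\label{lem:round}
Let $I$ be an independent set and $C$ any set of vertices. Deleting the endpoints
of a maximal matching of $G[C]$ from $C$ leaves an independent set of size at
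least $2|C\cap I|-|C|$.
\end{lemma}

\begin{proof}
Every matching edge has an endpoint in $C\setminus I$, so at most
$2|C\setminus I|$ vertices are deleted. No edge remains, by maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\chi$ and $T$ witness that $G$ is $(M,\delta)$-colorable. We first compare
the class sizes with $\pi$. By regularity, the row vector $\nu=(\mu(V_a))_a$
satisfies $\nu M^\chi=\nu$. Hence
\[
  (\nu-\pi)(\Id-M)=\nu(M^\chi-M),
\]
and the entries on the right are at most $\delta$ in absolute value. The
eigenvalue $1$ of $M$ is simple, so $v\mapsto v(\Id-M)$ is injective on vectors
with sum zero. Therefore $\mu(V_a)=\pi_a\pm O_M(\delta)$ for all $a$.

Take $\hat\chi$ from Theorem~\ref{thm:recover} and fix $i\in[r]$. The sets
$C=\hat\chi^{-1}(i)$ and $B=\bigcup_{a\in S_i}V_a$ differ in measure $O_M(\eta)$.
Let $a^*\in S_i$ maximize $\pi_a$, and let $I=V_{a^*}\setminus T\subseteq B$. By
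Lemma~\ref{lem:round}, the part of $C$ that survives Step~3 has measure at least
\[
  2\mu(C\cap I)-\mu(C)\ge2\mu(I)-\mu(B)-O_M(\eta)
  \ge2\pi_{a^*}-\sum_{a\in S_i}\pi_a-O_M(\eta).
\]
This measure is also nonnegative, so it is at least $p_i-O_M(\eta)$. Summing over
$i$ proves the theorem.
\end{proof}

\begin{remark}
The parameter $\eta$ only sets the mesh of the net. To obtain one algorithm for
all $\lambda$ and $\delta$, use mesh $c/\sqrt n$ for a small constant $c=c(M)$.
Then the number of misplaced vertices in Theorem~\ref{thm:recover} is at most
$O_M(\lambda+\delta)n+\frac12$. Being an integer, it is $O_M(\lambda+\delta)n$.
The running time becomes $O_M(n^{O(k^2)})$.
\end{remark}

\subsection{Three colors}

This subsection is not needed for Theorem~\ref{thm:main}. As observed in
\cite{BHSV25}, for three colors an upper bound on the class sizes separates the
rows.

\begin{theorem}[Algorithm for three colors]\label{thm:three}
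Let $G$ be a regular $\lambda$-one-sided expander with a $\delta$-proper partition
$\chi$ into three classes, each of measure at most $\frac12-\gamma$, where
$\gamma>0$. With $r=k=3$ and $\eta=\lambda+\delta\le1$, Algorithm~1 returns a
$(3,O(\eta/\gamma^4))$-coloring.
\end{theorem}

\begin{proof}
We have $\gamma\le\frac16$ and $2\gamma\le\mu(V_a)\le\frac12$. We may assume
$\delta\le\gamma^2/2$, since otherwise the claim is trivial. The symmetric matrix
$e_{ab}=\mu(V_a)M^\chi_{ab}$ has row sums $\mu(V_a)$ and trace at most $2\delta$.
For $\{a,b,c\}=\{1,2,3\}$,
\[
  2\gamma\le\mu(V_a)+\mu(V_b)-\mu(V_c)=2e_{ab}+e_{aa}+e_{bb}-e_{cc}
  \le2e_{ab}+2\delta.
\]
Hence $M^\chi_{ab}-M^\chi_{bb}\ge2(\gamma-\delta)-\delta/\gamma\ge\gamma$, and
Theorem~\ref{thm:recover} applies with $M=M^\chi$ and $\rho=\gamma$. The
monochromatic edges of the resulting $\hat\chi$ have a vertex cover of measure
$\delta+O(\eta/\gamma^4)$. Step~3 deletes at most twice this much.
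\end{proof}

\begin{corollary}[Coloring or independent set]\label{cor:three}
Given a regular $3$-colorable $\lambda$-one-sided expander, one can find in
polynomial time a $(3,O(\lambda^{1/5}))$-coloring or an independent set of measure
$\frac12-O(\lambda^{1/5})$.
\end{corollary}

\begin{proof}
Let $\gamma=\lambda^{1/5}$ and $\eta=\lambda$. Run Algorithm~1, and also apply
Lemma~\ref{lem:round} to the set $\{g<\frac12\}$ for each $g\in\cN$. Fix a proper
$3$-coloring. If Theorem~\ref{thm:three} does not apply to it, then some class,
say $V_1$, has measure more than $\frac12-\gamma$. The function $h=A\Ind_{V_1}$
vanishes on $V_1$, takes values in $[0,1]$, and has mean $\mu(V_1)$. So
$\norm{h-\Ind_{V\setminus V_1}}^2\le1-2\mu(V_1)\le2\gamma$. By
Corollary~\ref{cor:key}, some $g\in\cN$ has $\norm{g-h}^2=O(\lambda)$. Then
$\{g<\frac12\}$ differs from $V_1$ in measure $O(\gamma)$, and
Lemma~\ref{lem:round} gives the independent set.
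\end{proof}

\section{Hardness results}

In this section we prove the second part of Theorem~\ref{thm:main}. We reduce from
the following problem.

\begin{fact}[Bansal and Khot \cite{BK09}]\label{fact:BK}
Under the UGC, for every $\beta>0$, it is NP-hard to distinguish graphs $H$ with
two disjoint independent sets, each of measure at least $\frac12-\beta$, from
graphs $H$ with no independent set of measure at least $\beta$.
\end{fact}

\begin{theorem}[Matching hardness]\label{thm:hard}
Let $M$ be admissible and $\lambda,\delta,\gamma>0$. Under the UGC, given a regular
$\lambda$-one-sided expander, it is NP-hard to distinguish the case that it is
$(M,\delta)$-colorable from the case that it has no $(k,\alpha-\gamma)$-coloring.
In particular, finding such a coloring in the first case is NP-hard.
\end{theorem}

Put $\kappa(a,b)=M_{ab}/\pi_b$. By reversibility, $\kappa$ is symmetric. It is
unchanged when its first argument moves within a group, so it depends only on the
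groups of $a$ and $b$. In particular, $\kappa(a,b)=\kappa(b,b)=0$ when $a$ and $b$
share a group. For a map $\psi$ from a finite set to $[k]$, let $W_\psi$ be the
matrix with entries $\kappa(\psi(x),\psi(y))$. Fix a rational
$0<\theta\le\frac14\min_a\pi_a$, so that $\theta\kappa\le1$ and $\theta\le\frac18$.

The \emph{$\ell$-fold blow-up} of a graph replaces each vertex by a \emph{cloud}
of $\ell$ copies and each edge by a complete bipartite graph. We need two lemmas.

\begin{lemma}[Template]\label{lem:template}
For every large $m$, there are a graph $K$ on $[m]$ and a map
$\psi\colon[m]\to[k]$ with class sizes $\pi_am\pm1$ such that no edge of $K$ joins
two colors of the same group, all degrees are $\theta m\pm2m^{3/4}$, and
$\norm{\Adj(K)-\theta W_\psi}\le2m^{3/4}$.
\end{lemma}

\begin{proof}
Fix $\psi$ with these class sizes, and include each edge $xy$ independently with
probability $\theta\kappa(\psi(x),\psi(y))$. Expected degrees are $\theta m\pm k$.
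By Hoeffding's inequality, all degrees are within $m^{3/4}$ of their expectations
with probability at least $1-2me^{-2\sqrt m}$.

The matrix $X=\Adj(K)-\theta W_\psi$ has zero diagonal, and its entries above the
diagonal are independent, centered, and in $[-1,1]$. So a closed walk
$x_1x_2x_3x_4$ contributes to $\E\operatorname{Tr}X^4$ only if $x_1=x_3$ or
$x_2=x_4$. Thus $\E\norm X^4\le2m^3$, and $\norm X\le2m^{3/4}$ with probability at
least $7/8$.
\end{proof}

\begin{lemma}[Regularization]\label{lem:regular}
Let $F$ be a graph and $D$ an integer larger than all its degrees. Put
$t_x=D-\deg x$ and $s=\sum_xt_x$, and suppose $Dt_x\le s$ for all $x$. Then the
$D$-fold blow-up of $F$ can be made into a simple $D^2$-regular graph by adding $s$
new vertices and edges incident to them.
\end{lemma}

\begin{proof}
Each copy of $x$ lacks $Dt_x$ edges. Write a list in which each copy of $x$ appears
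$Dt_x$ times consecutively, and join the $j$th entry to new vertex $j\bmod s$. No
edge is repeated, because $Dt_x\le s$. The list has length $D^2s$, so every new
vertex has degree $D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $H$ be an instance of Fact~\ref{fact:BK} with
$\beta=\min(\delta/4,\gamma/(2k))$. After taking two disjoint copies, we may assume
that $H$ has an even number $2\ell$ of vertices. Let $m$ be a large constant, which
we take to be a fourth power, and fix $K,\psi$ from Lemma~\ref{lem:template}.
Below, $o(1)$ tends to $0$ as $m\to\infty$, uniformly in $H$.

\textbf{Construction.}
For each $i$, list the $m_i$ vertices of $K$ with colors in $S_i$, one color after
another. Let $q$ be the maximum of $\lceil m_i/2\rceil$ and the largest class size
in $S_i$. Pair the $j$th vertex with the $(j+q)$th, for $1\le j\le m_i-q$. The
pairs are disjoint, each has two different colors, and $2q-m_i=p_im+O(k)$ vertices
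stay unpaired. In total, a $1-\alpha+o(1)$ fraction of $K$ is unpaired.

Form $F$ from the $\ell$-fold blow-up of $K$ by placing a copy of $H$ on the two
clouds of each pair. It has $N=m\ell$ vertices, and its degrees are
$(\theta\pm\xi)N$ with $\xi=4m^{-1/4}$. Let $D=\lceil(\theta+2\xi)N\rceil$, which
is at most $N/4$ for large $m$. Then $\xi N\le t_x\le4\xi N$, so
\[
  Dt_x\le\xi N^2\le s\le4\xi N^2.
\]
Let $G$ be the graph given by Lemma~\ref{lem:regular}. It is computed in polynomial
time and has $n=ND+s$ vertices, of which $s=o(n)$ are new. Its degree is
$d=D^2=(\theta+o(1))n$. Extend $\psi$ to $G$ by giving each copy the color of its
vertex in $K$, and each new vertex color $1$. The classes then have measures
$\nu_a=\pi_a+o(1)$.

\textbf{Expansion.}
The matrix $\Adj(G)-\theta W_\psi$ is the sum of three terms:
\begin{itemize}
\item the $\ell D$-fold blow-up of the error matrix of
  Lemma~\ref{lem:template}, of norm at most $2m^{3/4}\ell D$;
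\item the adjacency matrix of the blown-up copies of $H$, of norm at most
  $2\ell D$;
\item a matrix with entries in $[-1,1]$ supported on the $s$ new rows and columns,
  of norm at most $\sqrt{2sn}$.
\end{itemize}
Each norm is $o(n)$. Dividing by $d$ and using $\norm{W_\psi/n}\le\max\kappa$, we
obtain
\begin{equation}\label{eq:close}
  \norm{A-W_\psi/n}=o(1).
\end{equation}
The nonzero eigenvalues of $W_\psi/n$ are those of the symmetric $k\times k$ matrix
with entries $\sqrt{\nu_a\nu_b}\,\kappa(a,b)$. This matrix converges to the one
with entries $\sqrt{\pi_a/\pi_b}\,M_{ab}$, which is similar to $M$. By Weyl's
inequality, the second eigenvalue of $A$ is at most $o(1)$.

\textbf{Completeness.}
Suppose $H$ has two disjoint independent sets of measure at least $\frac12-\beta$.
Then it splits into two halves of size $\ell$, each of which becomes independent
after removing a $2\beta$ fraction of its vertices. In the blown-up copy of $H$ on
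a pair with colors $a,b$, recolor one half $a$ and the other half $b$. Call the
resulting partition $\chi$.

Edges that come from $K$ join different groups, so $\chi$ is
$(2\beta+o(1))$-proper. The class sizes are unchanged. No vertex has changed its
group, so $W_\chi=W_\psi$. Hence \eqref{eq:close} gives
$M^\chi_{ab}=\kappa(a,b)\nu_b+o(1)=M_{ab}+o(1)$.

\textbf{Soundness.}
Suppose $H$ has no independent set of measure at least $\beta$. Then neither does
its blow-up. So $k$ independent sets of $G$ cover at most a $k\beta$ fraction of
each blown-up copy of $H$. The other vertices are new or come from unpaired
vertices of $K$. The covered measure is therefore at most $1-\alpha+k\beta+o(1)$.

We now choose $m$ so that the $o(1)$ terms in these three conclusions are less than
$\min(\lambda,\delta/2,\gamma/2)$, which completes the proof.
\end{proof}

\end{document}
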